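\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[textwidth=16cm,hcentering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{ex}[defin]{Example}
\theoremstyle{plain}
\newtheorem{theo}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{lem}[defin]{Lemma}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Qsh}{\Q^{\mathrm{sh}}}
\newcommand{\Mat}{\mathrm{M}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
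\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\title[Realizing the $(p,t,a)$-inertial groups]{A short proof that $(p,t,a)$-inertial groups are finite monodromy groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Answering a question of Silverberg and Zarhin, Philip proved that the finite monodromy groups of abelian varieties over number fields are exactly the $(p,t,a)$-inertial groups. We give a short proof of this theorem and of its refinement with prescribed representations. One determinant computation in Clifford theory replaces the structure theory of the rational group algebra. Newton's method on a moduli scheme of abelian varieties replaces the deformation theorem used to pass to characteristic zero.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\stepcounter{subsection}

\subsubsection{} Let $A$ be an abelian variety over a number field and $v$ a finite place. Grothendieck attached to them a finite quotient $\Phi_{A,v}$ of the inertia group at $v$, the finite monodromy group, which is trivial exactly when $A$ has semi-stable reduction at $v$ \cite[Exposé IX]{SGA7}. Silverberg and Zarhin collected the known constraints on this group in the following definition.

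\begin{defin}[\cite{SZ05}]\label{def:pta}
Let $p$ be a prime and $t,a\geq 0$ integers. A finite group $G$ is \emph{$(p,t,a)$-inertial} when:
\begin{itemize}
\item[$(i)$] $G$ is a \emph{ramification group} at $p$, that is $G=P\rtimes C$ with $P$ a $p$-group and $C$ cyclic of order prime to $p$;
\item[$(ii)$] there are homomorphisms $\rho\colon G\to\GL_t(\Z)$ and, for each prime $\ell\neq p$, $r_\ell\colon G\to\Sp_{2a}(\Q_\ell)$ such that each $(\rho,r_\ell)$ is injective and the characteristic polynomial of each $r_\ell(g)$ lies in $\Z[X]$ and does not depend on $\ell$.
\end{itemize}
\end{defin}

They proved that $\Phi_{A,v}$ is $(p,t,a)$-inertial, where $p$ is the residue characteristic and $t,a$ are the toric and abelian ranks of the semi-stable reduction \cite[Theorem~5.2]{SZ98}, and they asked for the converse \cite[Question~1.13]{SZ05}. They treated abelian surfaces in equal characteristic, and the case of surfaces over number fields was completed by Chrétien and Matignon \cite{CM13}. The general case is due to Philip \cite{Ph25}; see \cite{Ph26} for a survey.

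\medskip

Philip's proof has two halves. The first makes $G$ act on an abelian variety over $\overline{\F}_p$. It goes through a theory of polarized representations and good embeddings of simple algebras, and through a structure theorem for $\Q[G]$ obtained from a study of twisted algebras and from theorems of Roquette and Ford. The second half passes to characteristic zero by \cite[Théorème~1.1]{Ph24}, which rests on an analysis of Fontaine's $\varphi$-modules for semi-abelian varieties, and then to number fields by \cite[Theorem~4.3]{Ph22}.

\subsubsection{} Our purpose is to prove both halves by short direct arguments.

\begin{theo}[Philip; Corollary~\ref{cor:main}]\label{theo:intro}
A finite group is $(p,t,a)$-inertial if and only if it is isomorphic to $\Phi_{A,v}$ for an abelian variety $A$ of dimension $t+a$ over a number field and a place $v\mid p$ such that every semi-stable reduction of $A$ above $v$ has toric rank $t$ and abelian rank $a$.
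\end{theo}

As in \cite{Ph25}, the representations $\rho$ and $r_\ell$ can be prescribed. This is Theorem~\ref{theo:main}.

\medskip

No result of \cite{Ph22,Ph24,Ph25} is used, but the division into two halves is Philip's. So is the plan of the first half, which is to compare Serre's theorem on $\Q[G]$ with Honda--Tate theory after showing that the real centers of $\Q[G]$ have one place above $p$. Besides these two theorems and standard facts on characters, Brauer groups, abelian varieties and their moduli, we use Maus's realization of ramification groups as inertia groups and a trace estimate of Tate. Each is stated where it is needed.

\subsubsection{} Section~\ref{sec:charp} takes place in characteristic $p$. We work with one irreducible character at a time, so that the classical Frobenius--Schur theory suffices, and the structure theorem reduces to Lemma~\ref{lem:real}. We obtain an abelian variety with an action of $G$ and an invariant polarization of degree prime to $p$.

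\medskip

This variety is a fixed point of $G$ on a smooth moduli scheme. In Section~\ref{sec:lift} we lift it to a point fixed by a Galois-twisted action of $G$. Any unramified lift is already fixed modulo $p$. If the Galois extension is chosen with small different, this is close enough for Newton's method to converge.

\medskip

In Section~\ref{sec:main} we add the toric part as a direct factor, so that no semi-abelian variety has to be deformed.

\section{Actions of ramification groups in characteristic $p$}\label{sec:charp}

From now on $G=P\rtimes C$ is a ramification group at $p$, $k=\overline{\F}_p$, and $\ell$ denotes a prime other than $p$. The goal of this section is to find each rational-valued symplectic character of $G$ in the Tate module of an abelian variety over $k$.

\subsection{The irreducible characters}

\subsubsection{}\label{par:facts} Let $\psi$ be an irreducible complex character of $G$, of degree $d$ and with field of values $F$. We write $[\psi]$ for the sum of its $[F:\Q]$ Galois conjugates. The corresponding simple factor $E$ of $\Q[G]$ is central of dimension $d^2$ over $F$. By the Brauer--Hasse--Noether theorem, the Brauer class of a central simple $F$-algebra is determined by its local invariants in $\Q/\Z$, and these add up to zero. The following facts about the invariants of $E$ are classical.

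\begin{itemize}
\item[(a)] We have $\inv_vE=0$ at all finite places $v\nmid p$. This is Serre's theorem \cite[Théorème~3]{Se60}.
\item[(b)] If $\psi$ is real-valued, then $F$ is totally real, and $\psi$ and its conjugates are either all orthogonal or all symplectic. The invariant of $E$ at every real place is $0$ in the first case and $1/2$ in the second \cite[\S13.2]{Se77}.
\item[(c)] Otherwise $F$ is a CM field, and $g\mapsto g^{-1}$ induces an involution of $E$ extending complex conjugation. By Albert's theorem \cite[\S21]{Mu70}, we then have $\inv_vE+\inv_{\bar v}E=0$ for all $v$, and $\inv_vE=0$ if $v=\bar v$.
\end{itemize}

\subsubsection{} Only one further property of $\psi$ is needed. Its proof uses Gallagher's idea of telling the extensions of a character apart by their determinants \cite[Chapter~6]{Is76}.

\begin{lem}\label{lem:real}
If $\psi$ is real-valued, then $F\subset\Q(\mu_{p^\infty})$. In particular $F$ has only one place above $p$.
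\end{lem}

\begin{proof}
Let $\psi$ be any irreducible character, $\theta$ an irreducible constituent of $\psi|_P$, and $S$ the stabilizer of $\theta$ in $C$. By Clifford theory, $\psi$ is induced from a unique irreducible character $\varphi$ of $PS$ lying over $\theta$. As $S$ is cyclic, $\varphi$ extends $\theta$, and every extension of $\theta$ to $PS$ is $\varphi\mu$ for a linear character $\mu$ of $PS/P=S$ \cite[6.11, 6.17, 11.22]{Is76}. Put
\[
\delta_\psi=(\det\varphi)|_S .
\]
Another choice of $\theta$ conjugates $S$ and $\varphi$ by an element of $C$. Since $C$ is abelian, this changes neither $S$ nor $\delta_\psi$. Hence $\delta_{\sigma\psi}=\sigma\delta_\psi$ for all $\sigma\in\Gal(\Qbar/\Q)$.

Now let $\psi$ be real-valued. Then so is $\delta_\psi$, which therefore takes values in $\{\pm1\}$. If $\sigma$ fixes $\mu_{p^\infty}$, it fixes $\theta$, so $\sigma\varphi=\varphi\mu$ for some $\mu$. Taking determinants gives $\delta_\psi=\sigma\delta_\psi=\delta_\psi\,\mu^{\theta(1)}$. But $\theta(1)$ is a power of $p$ and $\mu$ has order prime to $p$. So $\mu=1$ and $\sigma\psi=\psi$.
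\end{proof}

Together with (a)--(c), and the fact that a group of odd order has no non-trivial real irreducible character, this also proves the structure theorem of \cite{Ph25} on $\Q[G]$.

\subsection{Geometric characters}

\subsubsection{} For an abelian variety $B$ we write $\End^0B=\End B\otimes\Q$. The trace of an element of $\End^0B$ on $V_\ell B$ is rational and independent of $\ell$ \cite[\S19, Theorem~4]{Mu70}.

\begin{defin}
A character of $G$ is \emph{geometric} if it is the character of $V_\ell B$ for some abelian variety $B$ over $k$ and some ring homomorphism $\Q[G]\to\End^0B$.
\end{defin}

We recall the Honda--Tate theorem \cite[Théorème~1]{Ta71}. Let $q$ be a power of $p$ and let $\pi\in F$ be a Weil $q$-number, that is an algebraic integer all of whose conjugates have absolute value $\sqrt q$. There is a simple abelian variety $B_\pi$ over $\F_q$ whose endomorphism algebra $D_\pi$ has center $F_0=\Q(\pi)$, and
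\[
2\dim B_\pi=e\,[F_0:\Q],\qquad\text{where } e^2=[D_\pi:F_0].
\]
The invariant of $D_\pi\otimes_{F_0}F$ is $\frac{v(\pi)}{v(q)}[F_v:\Q_p]$ at a place $v\mid p$, it is $1/2$ at a real place, and it is $0$ elsewhere.

\begin{lem}\label{lem:weil}
If $\psi$ is not orthogonal, there is a Weil number $\pi\in F$ such that $D_\pi\otimes_{F_0}F$ and $E$ have the same Brauer class.
\end{lem}

\begin{proof}
If $\psi$ is symplectic, take $\pi=p$ and $q=p^2$. By (a) and (b) the invariants of the two algebras agree away from $p$. By Lemma~\ref{lem:real} only one place is left, so they agree there too.

Suppose that $\psi$ is not real-valued. By (c) we can choose rational numbers $s_v\in[0,1]$, for $v\mid p$, with
\[
s_v+s_{\bar v}=1,\qquad s_v\,[F_v:\Q_p]\equiv\inv_vE\pmod\Z .
\]
Indeed, for a pair $v\neq\bar v$ we solve the congruence at $v$ and put $s_{\bar v}=1-s_v$. If $v=\bar v$, then $[F_v:\Q_p]$ is even and we take $s_v=1/2$. Normalize the valuations by $v(p)=1$. As the class group is finite, there are $n\geq1$ and $\alpha\in F^\times$, a unit outside $p$, with $v(\alpha)=ns_v$ for all $v\mid p$. Put $\pi=p^n\alpha/\bar\alpha$ and $q=p^{2n}$. Then $\pi\bar\pi=q$ and $v(\pi)/v(q)=s_v\geq0$ for $v\mid p$. So $\pi$ is a Weil $q$-number, and by (a) the invariants agree everywhere.
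\end{proof}

\begin{theo}\label{theo:geometric}
Let $\chi$ be the character of a homomorphism $G\to\Sp_{2a}(\C)$. If $\chi$ is rational-valued, then it is geometric.
\end{theo}

\begin{proof}
Conjugate irreducible characters have the same multiplicity in $\chi$. An orthogonal one has even multiplicity, because its multiplicity space inherits a non-degenerate alternating form. Sums of geometric characters are geometric, so it is enough to treat $2[\psi]$ for $\psi$ orthogonal and $[\psi]$ for the other $\psi$.

If $\psi$ is orthogonal, the invariants of $E$ vanish away from $p$ by (a) and (b), hence everywhere by Lemma~\ref{lem:real}. So $E\simeq\Mat_d(F)$ acts on $F^d\simeq\Q^m$, where $m=d[F:\Q]$, with character $[\psi]$. For any elliptic curve $Y$ over $k$, the resulting map $\Q[G]\to\Mat_m(\Q)\subset\End^0(Y^m)$ gives the character $2[\psi]$.

Otherwise take $\pi$ as in Lemma~\ref{lem:weil}. Then $E\otimes_{F_0}D_\pi^{\mathrm{op}}\simeq\Mat_{de}(F)$. This makes $F^{de}$ a right $D_\pi$-vector space, of dimension $m=d[F:F_0]/e$, on which $E$ acts linearly. We get homomorphisms
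\[
\Q[G]\longrightarrow E\longrightarrow\Mat_m(D_\pi)\subset\End^0B,\qquad B=(B_\pi)_k^m .
\]
The character of $V_\ell B$ is rational-valued and its constituents are conjugates of $\psi$, so it is a multiple of $[\psi]$. Its degree is $me[F_0:\Q]=d[F:\Q]$, so it equals $[\psi]$.
\end{proof}

\subsubsection{} To have a smooth moduli scheme we need a polarization of degree prime to $p$. Mumford's method for lowering the degree \cite[\S23]{Mu70} can be carried out equivariantly, because $G$ is a ramification group.

\begin{prop}\label{prop:pol}
Every geometric character comes from an abelian variety $B$ over $k$ on which $G$ acts by automorphisms preserving a polarization $\lambda$ of degree prime to $p$.
\end{prop}

\begin{proof}
Start from $\Q[G]\to\End^0B'$ and choose $n\geq1$ with $ng\in\End B'$ for all $g\in G$. The image of $(ng^{-1})_{g}\colon B'\to\prod_{g\in G}B'$ is stable under the permutation action of $G$ on the factors, and it is equivariantly isogenous to $B'$. The sum of the pull-backs of any polarization of this image by the elements of $G$ is an invariant polarization. So there are polarized abelian varieties $(B,\lambda)$ with an action of $G$ having the given character. Choose one with $\deg\lambda$ minimal.

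Let $\mathcal L$ be an ample line bundle defining $\lambda$. The group scheme $\ker\lambda$ is self-dual under the commutator pairing $e^{\mathcal L}$. Suppose that its $p$-primary part $Q$ is non-zero. We claim that $Q$ contains a non-zero $G$-stable isotropic subgroup scheme $H$.

If $Q(k)\neq0$, take $H=Q_{\mathrm{red}}$, which is isotropic because $k^\times$ has no $p$-torsion. Otherwise $Q$ and its dual are connected, so $\Hom(\alpha_p,Q)$ is a non-zero $k$-linear representation of $G$. The $p$-group $P$ has non-zero fixed vectors in it, and the cyclic group $C$ has an eigenvector among them. The image of this eigenvector is a $G$-stable subgroup $H\simeq\alpha_p$. It is isotropic because it has prime order \cite[\S23, Lemma~1]{Mu70}.

Since $H$ is isotropic, $\mathcal L$ descends along $f\colon B\to B/H$ \cite[\S23, Corollary to Theorem~2]{Mu70}. So $\lambda=f^\vee\lambda'f$ for a polarization $\lambda'$ of $B/H$ of smaller degree. This equation determines $\lambda'$, which is therefore $G$-invariant. This contradicts minimality.
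\end{proof}

\section{Lifting to characteristic zero}\label{sec:lift}

In this section we turn the action of $G$ by automorphisms into an action of inertia. We first prove a fixed point lemma for smooth schemes and then apply it to a moduli scheme.

\subsection{Fixed points of twisted actions}

\subsubsection{} Fix a $p$-adic absolute value on $\Qbar$ and let $\Qsh\subset\Qbar$ be the fixed field of its inertia group. This field is henselian and discretely valued, with residue field $k$. Its completion is $W[1/p]$, where $W=W(k)$. The finite extensions of $\Qsh$, of $\Q_p^{\mathrm{un}}$ and of $W[1/p]$ correspond to each other, with the same Galois groups and the same trace ideals. We work over $\Qsh$ so that our abelian varieties are defined over number fields. Two results on ramification are needed.

\begin{itemize}
\item[(d)] Every ramification group at $p$ is the inertia group of a finite Galois extension of $p$-adic fields (Maus \cite{Mau68}). It is therefore a Galois group over some finite extension of $\Qsh$.
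\item[(e)] Let $K'$ be finite over $\Qsh$, let $K_\infty/K'$ be a $\Z_p$-extension, necessarily totally ramified, and let $L_\infty/K_\infty$ be finite. Then $\Tr_{L_\infty/K_\infty}(\OO_{L_\infty})$ contains the maximal ideal of $\OO_{K_\infty}$ (Tate \cite[\S3.2, Proposition~9]{Ta67}).
\end{itemize}

\begin{lem}\label{lem:field}
There are a finite extension $K$ of $\Qsh$, a Galois extension $L/K$ with group $G$, and an element $c\in L$ such that
\[
\sum_{g\in G}g(c)=1\qquad\text{and}\qquad |c|^2\,|p|<1 .
\]
\end{lem}

\begin{proof}
Let $G'=(P\times P)\rtimes C$, with $C$ acting diagonally. By (d) we have $G'=\Gal(L'/K')$ with $K'$ finite over $\Qsh$. Let $K_\infty$ be the cyclotomic $\Z_p$-extension of $K'$. Then $H=\Gal(L'K_\infty/K_\infty)$ is normal in $G'$, and $G'/H$ is a cyclic $p$-group. This quotient is generated by the images of the two copies of $P$, hence by the image of one of them, say $P_1$. So $H$ maps onto $G'/P_1\simeq G$, and $K_\infty$ has a Galois extension $L_\infty$ with group $G$.

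The valuation of $K_\infty$ is not discrete, so (e) gives $b\in\OO_{L_\infty}$ with $|\Tr b|^2>|p|$. Put $c=b/\Tr b$. If $K$ is a large enough finite layer of $K_\infty/K'$, then $L_\infty=LK_\infty$ for a Galois extension $L/K$ with group $G$ which contains $c$.
\end{proof}

\subsubsection{} We fix such $L/K$ and $c$ for the rest of the text. Note that $|c|\geq1$. For an object $y$ defined over $L$, or over its completion $\widehat L$, we write ${}^gy$ for its Galois conjugate by $g\in G$. The next proof replaces a point repeatedly by the barycenter of its orbit with weights $g(c)$. It is modelled on the successive approximations of Tate and Sen in Galois cohomology \cite{Ta67,Sen80}.

\begin{lem}\label{lem:newton}
Let $X$ be a smooth quasi-projective $\Z_{(p)}$-scheme with an action of $G$, and let $x\in X(k)$ be a fixed point. Then $x$ lifts to a point $y\in X(\OO_L)$ such that $g\cdot{}^gy=y$ for all $g\in G$.
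\end{lem}

\begin{proof}
The formula $g*y=g\cdot{}^gy$ defines an action of $G$ on the set $\Delta$ of lifts of $x$ in $X(\OO_{\widehat L})$. The completed local ring of $X_W$ at $x$ is isomorphic to $W[[T_1,\dots,T_n]]$. This identifies $\Delta$ with the ball $|y|<1$ in $\widehat L^n$, for the maximum norm. In these coordinates $s*y=f_s({}^sy)$ for $s\in G$, where $f_s$ is an $n$-tuple of power series over $W$ with constant terms in $pW$. Put
\[
\varepsilon(y)=|c|^2\max_{g\in G}|g*y-y| .
\]
Then $\varepsilon(0)\leq|c|^2|p|<1$.

Let $y\in\Delta$ satisfy $\varepsilon(y)<1$, and put
\[
z_g=g*y-y,\qquad \delta=\max_g|z_g|,\qquad h=\sum_{g\in G}g(c)\,z_g .
\]
We have $|h|\leq|c|\delta\leq\varepsilon(y)$, so $y+h\in\Delta$. Write $O(r)$ for a vector of norm at most $r$. By Taylor's formula,
\[
s*(y+z)=y+z_s+J_s(z)+O(|z|^2)\qquad\text{for } |z|<1,
\]
where the map $J_s\colon z\mapsto df_s({}^sy)\,{}^sz$ is $s$-semilinear on $\widehat L^n$. Taking $z=z_g$ gives
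\[
z_{sg}=z_s+J_s(z_g)+O(\delta^2).
\]
Multiply by $sg(c)$ and sum over $g$. Since $c$ has trace $1$, we obtain
\[
h=z_s+J_s(h)+O(|c|\delta^2).
\]
Taking $z=h$ in Taylor's formula now gives $s*(y+h)=y+h+O(|c|^2\delta^2)$. In other words,
\[
\varepsilon(y+h)\leq\varepsilon(y)^2 .
\]
Hence the iteration $y\mapsto y+h$, started at $0$, converges to a fixed point of $*$ in $\Delta$.

Finally, let $X'$ be the Galois twist of $X_K$ by $L/K$. The fixed points of $*$ in $X(L)$ and in $X(\widehat L)$ are $X'(K)$ and $X'(\widehat K)$ respectively. As $X'$ is smooth and $K$ is henselian, $X'(K)$ is dense in $X'(\widehat K)$ \cite[\S3.6]{BLR90}. Since $\Delta$ is open in $X(\widehat L)$, there is a fixed point in $\Delta\cap X(L)\subset X(\OO_L)$.
\end{proof}

\subsection{Abelian varieties with prescribed action of inertia}

\subsubsection{} The same extension $L/K$ serves for all geometric characters.

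\begin{theo}\label{theo:lift}
Let $\chi$ be a geometric character of $G$ of degree $2a$. There is an abelian variety $A$ of dimension $a$ over $K$, with good reduction over $L$, such that $\Gal(\Qbar/K)$ acts on each $V_\ell A$ through $G$ with character $\chi$.
\end{theo}

\begin{proof}
We may assume $a\geq1$. Take $(B,\lambda)$ as in Proposition~\ref{prop:pol}. Choose a large prime $N>\max(4a,p)$ and let $\Lambda$ be the $G$-module $B[N](k)$. Consider triples $(A',\lambda',\eta)$ consisting of an abelian scheme of dimension $a$, a polarization of degree $\deg\lambda$, and an isomorphism $\eta$ from the constant group $\Lambda$ to $A'[N]$. They have no non-trivial automorphisms and admit a quasi-projective fine moduli scheme $X$ over $\Z_{(p)}$ \cite[Theorem~7.9]{MFK94}. It is smooth because $p\nmid N\deg\lambda$ \cite[Theorem~2.4.1]{Oo71}. The group $G$ acts on $X$ by $\eta\mapsto\eta\circ g^{-1}$. It fixes $x=(B,\lambda,\mathrm{id})$, since $g$ is an isomorphism from $(B,\lambda,g^{-1})$ to $(B,\lambda,\mathrm{id})$.

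Lemma~\ref{lem:newton} gives a triple $(A',\lambda',\eta)$ over $L$, with good reduction, and isomorphisms
\[
u_g\colon{}^g(A',\lambda')\longrightarrow(A',\lambda')\qquad\text{such that}\qquad u_g\circ{}^g\eta=\eta\circ g .
\]
As triples have no automorphisms, $u_{gh}=u_g\circ{}^gu_h$. By Galois descent, $A'=A_L$ for an abelian variety $A$ over $K$, and the displayed equation says that $\eta\colon\Lambda\to A[N](L)$ is $G$-equivariant.

Since $A_L$ has good reduction and $k$ is algebraically closed, $\Gal(\Qbar/K)$ acts on $V_\ell A$ through $G$. The character $\chi'$ of this action is integer-valued and independent of $\ell$ \cite[Theorem~2]{ST68}. Taking $\ell=N$, the equivariance of $\eta$ gives $\chi'\equiv\chi\pmod N$. Both characters are bounded by $2a<N/2$ in absolute value, so $\chi'=\chi$.
\end{proof}

\section{The realization as finite monodromy groups}\label{sec:main}

It remains to add the toric part and to read off the monodromy group.

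\subsection{The main theorem}

\subsubsection{} We recall some facts from \cite[Exposé IX, \S\S3--4]{SGA7}. Let $A$ be an abelian variety over a number field $M\subset\Qbar$, and let $v$ be the place of $M$ given by our absolute value. Over a finite extension $K'$ of $M\Qsh$, the variety $A$ is semi-stable if and only if $\Gal(\Qbar/K')$ acts unipotently on $V_\ell A$. There is a smallest such $K'$. It is Galois over $M\Qsh$, and its group is $\Phi_{A,v}$. The \emph{semi-stable reduction} of $A$ is the identity component of the special fiber of the Néron model over this field, and it is unchanged by further extensions. The group $\Phi_{A,v}$ acts on it, compatibly with the reduction of points. All of this depends only on $A$ over the $p$-adic field $M_v$.

\begin{theo}\label{theo:main}
Let $G$, $\rho$ and $(r_\ell)_{\ell\neq p}$ be as in Definition~\ref{def:pta}. There is an abelian variety $A$ of dimension $t+a$ over a number field, and a place $v\mid p$, such that $\Phi_{A,v}\simeq G$. Moreover, the semi-stable reduction of $A$ is $G$-equivariantly a product $\G_m^t\times B$, where $G$ acts on $\G_m^t$ by $\rho$, and $B$ is an abelian variety with $V_\ell B\simeq r_\ell$ for all $\ell\neq p$.
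\end{theo}

\begin{proof}
The common character of the $r_\ell$ is rational-valued and, by an embedding $\Q_\ell\subset\C$, it is the character of a homomorphism $G\to\Sp_{2a}(\C)$. Theorems~\ref{theo:geometric} and~\ref{theo:lift} give an abelian variety $A_1$ over $K$, with good reduction $B$ over $L$, such that $V_\ell B\simeq V_\ell A_1\simeq r_\ell$ as representations of $G$ for all $\ell$.

For the toric part we use a twist, a device already applied to finite monodromy in \cite{SZ05,Ph21}. Let $Y$ be an elliptic curve over $K$ with multiplicative reduction, for instance $y^2+xy=x^3+p$. Let $A_2$ be the twist of $Y^t$ by $\rho\colon\Gal(L/K)\to\GL_t(\Z)\subset\Aut Y^t$. Thus $A_2$ becomes $Y^t$ over $L$, and $A_2(\Qbar)=\Z^t\otimes Y(\Qbar)$ with the diagonal Galois action. Since $Y$ is already semi-stable over $K$, the group $G$ acts trivially on the reduction $\G_m$ of $Y_L$. So it acts by $\rho$ on the reduction $\G_m^t$ of $(A_2)_L$.

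The product $A=A_1\times A_2$ is semi-stable over $L$, with the required reduction. Let $\sigma\in\Gal(\Qbar/K)$ have image $g\in G$. As $\sigma$ is unipotent on $V_\ell Y$, its eigenvalues on $V_\ell A$ are those of $r_\ell(g)$ and $\rho(g)$. These two matrices have finite order and $(\rho,r_\ell)$ is injective, so $\sigma$ is unipotent on $V_\ell A$ only if $g=1$. Hence $L$ is the smallest extension of $K$ over which $A$ is semi-stable.

Finally, $K$ is algebraic over $\Q$ and finite over $\Qsh$. So $A$ has a model over a number field $M\subset K$ with $M\Qsh=K$, and then $\Phi_{A,v}=\Gal(L/K)=G$.
\end{proof}

\begin{cor}\label{cor:main}
A finite group $G$ is $(p,t,a)$-inertial if and only if $G\simeq\Phi_{A,v}$ for an abelian variety $A$ of dimension $t+a$ over a number field $M$ and a place $v\mid p$ with the following property: whenever $A$ is semi-stable at a place above $v$ of a finite extension of $M$, its reduction there has toric rank $t$ and abelian rank $a$.
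\end{cor}

\begin{proof}
If $G$ is $(p,t,a)$-inertial, take $A$ and $v$ from Theorem~\ref{theo:main}. The two ranks do not depend on the extension or on the place above $v$, because the places of $\Qbar$ above $v$ are conjugate over $M$ and semi-stable reduction is unchanged by field extension. The other implication is the theorem of Silverberg and Zarhin recalled in the introduction \cite[Theorem~5.2]{SZ98}.
\end{proof}

\subsubsection{} We close with an example which shows why Section~\ref{sec:lift} lifts a twisted action and not the action itself.

\begin{ex}
Let $p=2$ and let $G$ be the generalized quaternion group of order $2^n$, $n\geq3$. A faithful irreducible character $\psi$ is symplectic of degree $2$, and $[F:\Q]=2^{n-3}$. Here Lemma~\ref{lem:weil} takes $\pi=2$, so $[\psi]$ is realized on the $2^{n-3}$-th power of a supersingular elliptic curve, and $G$ is a finite monodromy group in dimension $2^{n-3}$. However, $G$ does not act with character $[\psi]$ on any complex abelian variety. Such an action would realize $[\psi]$ on rational homology, whereas a symplectic irreducible character has even multiplicity in every rational representation.
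\end{ex}

\end{document}
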